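\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bw}{\mathbf w}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}{{\mathrm{TV}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Cutoff in two-community random graphs]{A short proof of the cutoff threshold\\ in two-community random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
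We consider the non-backtracking random walk on a configuration model with $N$ half-edges and two communities, joined by a proportion of order $\alpha$ of the edges. Ben-Hamou showed that the walk has cutoff with a Gaussian profile if $\alpha\gg1/\log N$, and that otherwise it mixes in a time of order $1/\alpha$, without cutoff. We give a short proof of both statements. It rests on one pointwise estimate: once heavy and self-intersecting paths are discarded, no transition probability at the mixing time exceeds $(1+o(1))/N$. This follows from Markov's inequality applied to a high moment. The proof also removes an assumption on the degrees from the first statement, and gives the exponential profile in the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}

We work with the model of \cite{BH}. A finite set $V$ is split into two communities $V_0$ and $V_1$, and each $v\in V$ carries a prescribed number $\mathbf d(v)$ of half-edges. Write $\cH_i$ for the set of half-edges carried by $V_i$, and put $\cH=\cH_0\cup\cH_1$, $N_i=|\cH_i|$ and $N=N_0+N_1$. The numbers $N_0,N_1$ are even. Given an even integer $2\le p\le\min\{N_0,N_1\}$, let $\eta$ be uniform among the pairings of $\cH$ in which exactly $p$ pairs join $\cH_0$ to $\cH_1$. The half-edges in those $p$ pairs are called \emph{outgoing}. It is equivalent to draw the outgoing half-edges first and then to complete the pairing uniformly, as is done in \cite{BH}. The pairs of $\eta$ are the edges of the graph. Set
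\[
\alpha_0=p/N_0,\qquad\alpha_1=p/N_1,\qquad\alpha=\alpha_0+\alpha_1 .
\]

The \emph{neighbors} of a half-edge $x$ are the other half-edges at the same vertex, and $\deg(x)$ is their number. From $x$, the non-backtracking random walk crosses the edge $\{x,\eta(x)\}$ and moves to a uniform neighbor of $\eta(x)$. Its transition matrix $P$ satisfies
\begin{equation}\label{eq:sym}
P(x,y)=P(\eta(y),\eta(x)),
\end{equation}
so $P$ is doubly stochastic and preserves the uniform law $\pi$ on $\cH$. Define
\[
\cD_x(t)=\|P^t(x,\cdot)-\pi\|_\tv=1-\sum_{y\in\cH}\min\Big\{P^t(x,y),\frac1N\Big\},\qquad \cD(t)=\max_{x\in\cH}\cD_x(t).
\]
Both are non-increasing in $t$. The first times at which they are smaller than $\varepsilon$ are denoted by $\tmix^{(x)}(\varepsilon)$ and $\tmix(\varepsilon)$.

\subsection{Results.}

Let $\pi_i$ be the uniform law on $\cH_i$. Let $\mu$ and $\sigma^2$ be the mean and variance of $\log\deg$ under $\pi$, and let $\mu_i$ be its mean under $\pi_i$. All the data depend on an implicit index along which $N\to\infty$, and we assume that
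\begin{equation}\label{eq:assume}
\alpha\le1,\qquad N_0\asymp N_1\asymp N,\qquad\liminf\sigma^2>0,\qquad 3\le\mathbf d(v)\le\Delta\ \text{ for all }v,
\end{equation}
where $\Delta$ is a constant. Let $\overline\Phi$ be the standard Gaussian tail function, and put
\[
\nu^2=\sigma^2+\frac{2N_0N_1(1-\alpha)}{N^2}\,\frac{(\mu_0-\mu_1)^2}{\alpha},\qquad
t_\star=\frac{\log N}{\mu},\qquad\omega=\sqrt{\frac{\nu^2\log N}{\mu^3}} .
\]

\begin{theorem}\label{thm:cutoff}
Assume \eqref{eq:assume} and $\alpha\gg1/\log N$. If $t=t_\star+(\lambda+o(1))\omega$ with $\lambda\in\mathbb R$ fixed, then
\[
\max_{x\in\cH}\big|\cD_x(t)-\overline\Phi(\lambda)\big|\overset{\P}{\longrightarrow}0 .
\]
Consequently, for every $\varepsilon\in(0,1)$,
\[
\frac{\tmix(\varepsilon)-t_\star}{\omega}\overset{\P}{\longrightarrow}\overline\Phi^{-1}(\varepsilon).
\]
\end{theorem}

\begin{theorem}\label{thm:nocutoff}
Assume \eqref{eq:assume} and $\alpha=O(1/\log N)$. Let $x\in\cH_i$ be deterministic and let $\kappa=N_{1-i}/N$. For every deterministic $t\ge2\log N$,
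\begin{equation}\label{eq:profile}
\cD_x(t)=\kappa e^{-\alpha t}+o_\P(1).
\end{equation}
For fixed $0<\varepsilon<\kappa$, and with $a=\log(\kappa/\varepsilon)$,
\begin{equation}\label{eq:tmix}
\frac{a-o_\P(1)}{\alpha}\le\tmix^{(x)}(\varepsilon)\le\frac{\max\{a,2\alpha\log N\}+o_\P(1)}{\alpha}.
\end{equation}
The same holds for $\cD(t)$ and $\tmix(\varepsilon)$, with $\kappa=\max\{N_0,N_1\}/N$. There is no cutoff, either from $x$ or from the worst starting point.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{BH}. The first is proved there under the extra hypothesis that $\liminf|\mu_0-\mu_1|>0$ or $|\mu_0-\mu_1|^2=o(\alpha)$, and its removal is listed as an open question. The second is proved there without the profile \eqref{eq:profile}. When $\alpha\asymp1/\log N$, the upper constant in \eqref{eq:tmix} has to depend on the size of $\alpha\log N$, a dependence that the statement in \cite{BH} does not display. Indeed, $P^t(x,\cdot)$ has at most $\Delta^t$ atoms, so mixing takes at least $(1-o(1))\log N/\log\Delta$ steps.

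Here is the idea of the proof. Let $Q(x,y)$ be the contribution to $P^t(x,y)$ of the paths that have probability somewhat below $1/N$ and do not reuse an edge after their first few steps. If $Q(x,y)\le(1+o(1))/N$ for all $y$, then $\cD_x(t)$ is at most the discarded mass, up to $o(1)$, and a central limit theorem evaluates that mass. So a crude \emph{upper} bound on $Q$ suffices: we never need to find the typical value of $Q(x,y)$, or to prove that it concentrates.

The $m$-th moment of $Q(x,y)$ involves $m$ walks from $x$ to $y$, which we reveal one at a time. Split each walk at its last edge that was not revealed by its predecessors. This edge lands on any given half-edge with probability about $1/N$. The possible ways of finishing the trip to $y$ have total weight at most $1$, because, read backwards, they are disjoint outcomes of a single walk from $y$. Hence each walk costs a factor of at most $(1+o(1))/N$, and Markov's inequality with $m=\lceil(\log N)^2\rceil$ handles all pairs $(x,y)$ at once.

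\subsection{Related work.}

Cutoff on random regular graphs is due to Lubetzky and Sly \cite{LS}, who counted paths by a moment method. For irregular degrees, it was proved by Ben-Hamou and Salez \cite{BS} and by Berestycki, Lubetzky, Peres and Sly \cite{BLPS}. The proof in \cite{BH} builds on \cite{BS}. It reduces to starting points with tree-like neighborhoods, grows two weighted trees around $x$ and $y$, controls the weight lost in this exploration, and bounds $P^t(x,y)$ from below by means of concentration inequalities for pairings, for permutations and for strong Rayleigh measures. The normal approximation comes from a Berry--Esseen bound or from Stein's method, according to the size of $\mu_0-\mu_1$. The regime without cutoff relies on the theorem of \cite{BS} and on a conductance estimate. None of these steps is needed below. The only external result that we use is the martingale central limit theorem.

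Hermon, \v Sarkovi\'c and Sousi \cite{HSS} found the same threshold for the simple random walk. They combine entropy estimates with spectral bounds, a route also taken recently by Sly and Yang \cite{SY} for preferential attachment graphs. These two papers bound the window but do not give the profile. For a directed block model, Bianchi, Passuello and Quattropani \cite{BPQ} obtained an exponential profile analogous to \eqref{eq:profile}.

Several of our ingredients are borrowed. The truncation of paths by their weight, the lower bound of Section~\ref{sec:lower}, and the use of many annealed walks to obtain estimates uniform in the starting point all come from \cite{BS}. The chain $X^\star$ of Section~\ref{sec:coupling} is that of \cite{BH}. The fact that small balls contain at most one cycle is used in \cite{LS,BS}, and the martingale in Lemma~\ref{lem:clt} is the classical one of Gordin and Lif\v sic \cite{GL}. Bordenave, Caputo and Salez \cite{BCS} deduce mixing on random digraphs from an upper bound on the contribution of well-behaved paths, which they prove by exploration and concentration. High moments of annealed walks also serve to bound stationary probabilities of random digraphs \cite{CQ,CCPQ}. Our contribution is Proposition~\ref{prop:key}, which gives the moment bound with the sharp constant and thereby replaces the exploration and the concentration inequalities.

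\subsection{Open questions.}

\begin{itemize}
\item Bounded degrees are used when we count paths in Proposition~\ref{prop:key}. Can the argument reach the range $\Delta=N^{o(1)}$ allowed in \cite{BS}?
\item When $\alpha\asymp1/\log N$, what is the limit of $\cD_x(t)$ for $t<2\log N$? Here we only prove a lower bound.
\end{itemize}

\section{A coupling and a moment bound}\label{sec:coupling}

Throughout, $N$ is large, times are deterministic integers unless stated otherwise, and
\[
K=\big\lceil(\log N)^{1/3}\big\rceil,\qquad R=\Big\lfloor\frac{\log N}{5\log\Delta}\Big\rfloor,\qquad L=(\log N)^4 .
\]
A \emph{path} of length $t$ from $x_0$ to $x_t$ is a sequence of half-edges $\gamma=(x_0,z_0,x_1,\dots,z_{t-1},x_t)$ in which $x_{k+1}$ is a neighbor of $z_k$. Its \emph{weight} is
\[
\bw(\gamma)=\prod_{k=1}^t\frac1{\deg(x_k)}\le2^{-t}.
\]
We call $\gamma$ \emph{$K$-simple} if $x_k\notin\{x_l,z_l\}$ whenever $l<k$ and $K\le k<t$. A \emph{partial pairing} $\xi$ is a set of disjoint pairs of half-edges, and $\dom\xi$ is their union. We say that $\gamma$ is a path \emph{of $\xi$} if $\{x_k,z_k\}\in\xi$ for all $k<t$.

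The trajectory $X=(X_0,\eta(X_0),X_1,\dots,X_t)$ of the walk is a path of $\eta$. Its law given $\eta$ and $X_0=x$ is denoted by $\bP_x$, with expectation $\bE_x$. Under $\bP_x$, each path of $\eta$ from $x$ has probability equal to its weight. We write $\P_{\xi,x}$ and $\E_{\xi,x}$ for the joint law of $\eta$ and $X$ conditioned on $\xi\subset\eta$. Since weights do not depend on $\eta$, conditioning on pieces of trajectories affects the law of $\eta$ only by adding to $\xi$ the edges that they cross.

Let $P_\star$ be the symmetric stochastic matrix defined, for $u\in\cH_i$, by
\[
P_\star(u,\cdot)=(1-\alpha_i)\pi_i+\alpha_i\pi_{1-i},
\]
and let $X^\star$ be the associated Markov chain. Its entries are $O(1/N)$, and
\begin{equation}\label{eq:h}
P_\star h=(1-\alpha)h,\qquad\text{where }h=\ind_{\cH_0}-N_0/N .
\end{equation}
Suppose that $\P(\xi\subset\eta)>0$ and $|\dom\xi|=o(N)$. Let $n_i=|\cH_i\setminus\dom\xi|$, and let $p'$ be the number of pairs between the two communities that remain to be formed. By symmetry, given $\xi\subset\eta$, two distinct half-edges $u\in\cH_i$ and $z$ outside $\dom\xi$ are paired with probability $p'/(n_0n_1)$ if $z\notin\cH_i$, and $(1-p'/n_i)/(n_i-1)$ if $z\in\cH_i$. As $N_i-n_i$ and $p-p'$ lie between $0$ and $|\dom\xi|$, this gives
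\begin{equation}\label{eq:pair}
\P\big(\eta(u)=z\mid\xi\subset\eta\big)=P_\star(u,z)+O\Big(\frac{1+|\dom\xi|}{N^2}\Big).
\end{equation}

Call $\xi$ \emph{thin} if, for each $k\le R$, it has at most three paths of length $k$ from any half-edge to any other, or to itself. Subsets of a thin partial pairing are thin.

\begin{lemma}\label{lem:thin}
With probability $1-o(1)$, the pairing $\eta$ is thin.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and reveal, in breadth-first order, the edges at all vertices within distance $R-1$ of $v$. There are $O(\Delta^R)=O(N^{1/5})$ of them. By \eqref{eq:pair}, each one leads to a vertex already discovered with conditional probability $O(N^{-4/5})$. This happens twice or more with probability $O(N^{-6/5})$. Hence, with probability $1-o(1)$, for every $v$ the revealed graph is connected and has at most one cycle.

In such a graph, consider the non-backtracking paths with given endpoints and length. At most one uses no edge of the cycle. Any other goes straight to the cycle, turns around it in one direction, and leaves it for good, so it is determined by that direction.
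\end{proof}

Call $\xi$ \emph{admissible} if it is thin, $|\dom\xi|\le L$ and $\P(\xi\subset\eta)>0$. From now on, error terms are uniform over admissible $\xi$ and over all half-edges involved. For admissible $\xi$,
\begin{equation}\label{eq:escape}
\begin{gathered}
\text{the paths of $\xi$ of length $K$ with one end prescribed and the other}\\
\text{in $\dom\xi$ have total weight at most $3L2^{-K}=o(1)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $t=O(\log N)$, let $\xi$ be admissible, and let $\tau=\inf\{k\ge0:X_k\notin\dom\xi\}$. Under $\P_{\xi,x}$, one can couple the walk with a chain $X^\star$ started at $X_\tau$ so that, with probability $1-o(1)$, we have $\tau\le K$, the trajectory of length $t$ is $K$-simple, and $X_{\tau+k}=X^\star_k$ for $0\le k\le t$.
\end{lemma}

\begin{proof}
By \eqref{eq:escape}, $\P_{\xi,x}(\tau>K)=o(1)$. Suppose that $\tau\le K$, and reveal the edges as the walk crosses them. Nothing is revealed before time $\tau$, and $O(L)$ half-edges are paired by time $\tau+t$. If the walk is at an unpaired half-edge $u$, then by \eqref{eq:pair} the conditional law of $\eta(u)$ is within $O(L/N)$ of $P_\star(u,\cdot)$ in total variation. Moving to a uniform neighbor preserves $\pi_0$ and $\pi_1$, so the same is true of the next position. We can therefore make it equal to the next position of $X^\star$, and again unpaired, except with probability $O(L/N)$. The total probability of failure is $O(tL/N)=o(1)$.
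\end{proof}

In particular, by \eqref{eq:h}, for $K\le r=O(\log N)$,
\begin{equation}\label{eq:community}
\E_{\xi,x}\,h(X_r)=\E_{\xi,x}\big[(1-\alpha)^{r-\tau}h(X_\tau);\ \tau\le K\big]+o(1).
\end{equation}

The next lemma turns annealed bounds into quenched bounds that hold for all starting points. Note that the functions $f$ need not be bounded uniformly in $N$.

\begin{lemma}\label{lem:moment}
Let $t=O(\log N)$ and let $c\ge0$ be a constant. Let $\cF$ be a deterministic family of at most $N^2$ pairs $(x,f)$, where $x\in\cH$ and $f$ is a non-negative function on paths of length $t$. If $\E_{\xi,x}f(X)\le c+o(1)$, uniformly over $\cF$ and over admissible $\xi$, then
\[
\max_{(x,f)\in\cF}\bE_xf(X)\le c+o_\P(1).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $(x,f)\in\cF$. Put $Z=\bE_xf(X)$ and $m=\lceil(\log N)^2\rceil$. Given $\eta$, run independent walks $X^{(1)},\dots,X^{(m)}$ of length $t$ from $x$, and let $\xi_k$ be the set of edges crossed by the first $k$. Since $2mt\le L$, the set $\xi_k$ is admissible as soon as it is thin. Given the first $k-1$ walks, the $k$-th has law $\P_{\xi_{k-1},x}$. Integrating out the walks from the last to the first, we get
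\[
\E\big[Z^m;\ \eta\text{ thin}\big]\le\E\Big[\prod_{k=1}^m\ind_{\{\xi_{k-1}\text{ thin}\}}f(X^{(k)})\Big]\le(c+\varepsilon)^m .
\]
By Markov's inequality, $\P(Z>c+2\varepsilon,\ \eta\text{ thin})\le\big(\frac{c+\varepsilon}{c+2\varepsilon}\big)^m=o(N^{-2})$. A union bound and Lemma~\ref{lem:thin} finish the proof.
\end{proof}

Finally, we need the fluctuations of $S_t=\sum_{k=1}^t\log\deg(X_k^\star)$. We use the martingale central limit theorem in the following form \cite[Theorem 35.12]{Bil}: if the rows of a triangular array are martingale differences, bounded by a deterministic $o(1)$, and the sum of their conditional variances tends to $1$ in probability, then the row sums converge in law to $\mathcal N(0,1)$.

\begin{lemma}\label{lem:clt}
If $\alpha t\to\infty$, then $(S_t-\mu t)/(\nu\sqrt t)$ converges in law to $\mathcal N(0,1)$, uniformly in the starting point.
\end{lemma}

\begin{proof}
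Take any sequence of starting points. Put $\ell=\log\deg-\mu$ and $b=(1-\alpha)(\mu_0-\mu_1)/\alpha$. Averaging $\ell$ over each community gives $(\mu_0-\mu_1)h$. So by \eqref{eq:h}, the function $g=\ell+bh$ satisfies $P_\star g=bh$. The variables $\zeta_k=g(X^\star_k)-bh(X^\star_{k-1})$ are thus martingale differences, and
\[
S_t-\mu t=\sum_{k=1}^t\zeta_k+O(|b|),\qquad|\zeta_k|\le\log\Delta+|b| .
\]
By \eqref{eq:assume}, $1+\alpha b^2=O(\nu^2)$, so that $\log\Delta+|b|=O(\nu/\sqrt\alpha)=o(\nu\sqrt t)$.

The conditional variance of $\zeta_k$ is $v(X^\star_{k-1})$, where $v=P_\star(g^2)-b^2h^2$. This function is non-negative and constant on each community, and its mean is
\[
\pi(v)=\pi(g^2)-b^2\pi(h^2)=\sigma^2+2b\,\pi(\ell h)=\sigma^2+2b(\mu_0-\mu_1)\frac{N_0N_1}{N^2}=\nu^2 .
\]
Hence $v=\nu^2(1+Ch)$ with $C=O(1)$. By \eqref{eq:h}, $\E[h(X^\star_k)h(X^\star_l)]\le(1-\alpha)^{|k-l|}$, so the second moment of $\frac1t\sum_{k<t}h(X^\star_k)$ is at most $2/(\alpha t)$. Therefore $\sum_{k<t}v(X^\star_k)/(\nu^2t)\to1$ in probability, and the martingale central limit theorem applies.
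\end{proof}

\section{Proof of Theorem~\ref{thm:cutoff}}

Let $t=t_\star+(\lambda+o(1))\omega$. As $\nu^2=O(1/\alpha)=o(\log N)$ and $\mu\asymp1$, we have
\[
t\sim t_\star,\qquad\alpha t\to\infty,\qquad\mu t-\log N=(\lambda+o(1))\nu\sqrt t,\qquad K=o(\nu\sqrt t).
\]
In the coupling of Lemma~\ref{lem:coupling}, $-\log\bw(X)=S_t+O(K)$ with probability $1-o(1)$. So Lemma~\ref{lem:clt} yields, for either choice of sign,
\begin{equation}\label{eq:weight}
\P_{\xi,x}\big(\bw(X)>\Delta^{\pm2K}/N\big)=\overline\Phi(\lambda)+o(1).
\end{equation}
We now bound $\cD_x(t)$ from both sides. The statement on $\tmix$ then follows because $\cD$ is monotone and $\overline\Phi$ is continuous and strictly decreasing.

\subsection{Lower bound.}\label{sec:lower}

Let $A_x$ be the set of endpoints of the paths of $\eta$ from $x$ that have length $t$ and weight above $\Delta^{2K}/N$. Then $|A_x|\le N\Delta^{-2K}$, whence
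\[
\cD_x(t)\ge P^t(x,A_x)-\pi(A_x)\ge1-\bP_x\big(\bw(X)\le\Delta^{2K}/N\big)-\Delta^{-2K}.
\]
By \eqref{eq:weight} and Lemma~\ref{lem:moment}, the last probability is at most $1-\overline\Phi(\lambda)+o_\P(1)$, uniformly in $x$. Thus $\min_x\cD_x(t)\ge\overline\Phi(\lambda)-o_\P(1)$.

\subsection{Upper bound.}

Let $\Gamma$ be the set of $K$-simple paths of length $t$ and weight at most $\Delta^{-2K}/N$. For a non-empty $J\subset\{0,1\}$, let $\Gamma_J$ consist of those paths in $\Gamma$ whose last $K$ positions $x_{t-K+1},\dots,x_t$ lie in $\bigcup_{j\in J}\cH_j$. In this section we only need $\Gamma_{\{0,1\}}=\Gamma$. The following estimate assumes nothing on $\alpha$ beyond \eqref{eq:assume}.

\begin{proposition}\label{prop:key}
For any $2K\le t=O(\log N)$, uniformly over admissible $\xi$ and $x,y\in\cH$,
\[
\P_{\xi,x}(X\in\Gamma_J,\ X_t=y)\le\max_{j\in J}\ \max_{t-K<r\le t}\frac{\P_{\xi,x}(X_r\in\cH_j)}{N_j}+o\Big(\frac1N\Big).
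\]
\end{proposition}

\begin{proof}
We separate two kinds of trajectories.

\smallskip
\emph{Trajectories with $X_k\in\dom\xi$ for all $K\le k<t$.} Fix $\eta\supset\xi$. To specify such a trajectory ending at $y$, choose its first $K$ steps, then its positions at the times $K+R,K+2R,\dots$ before $t$, and then the paths of $\xi$ that join consecutive marked positions and finally reach $y$. As $\xi$ is thin, there are at most $\Delta^K(3L)^{\lceil t/R\rceil}=\Delta^K(\log N)^{O(1)}$ possibilities. Those in $\Gamma$ have total weight at most $\Delta^{-K}(\log N)^{O(1)}/N=o(1/N)$.

\smallskip
\emph{The other trajectories.} Let $r$ be the last time in $[K,t)$ at which $X_r\notin\dom\xi$. Then $z=\eta(X_r)$ is also outside $\dom\xi$. If $X$ is $K$-simple, the edge $\{X_r,z\}$ has not been crossed before. After this edge, the walk must reach $y$ at time $t$ using edges of $\xi$ only. Given that step $r$ crosses to $z$, it does so with probability
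\[
\beta_r(z)=\sum\ \prod_{k=r+1}^t\frac1{\deg(x_k)},
\]
where the sum runs over the paths $(x_{r+1},z_{r+1},\dots,x_t)$ of $\xi$ such that $x_{r+1}$ is a neighbor of $z$ and $x_t=y$. Applying \eqref{eq:pair} conditionally on the trajectory up to $X_r$, we bound the contribution of these trajectories by
\begin{equation}\label{eq:last}
\sum_{r=K}^{t-1}\ \sum_{z\notin\dom\xi}\beta_r(z)\Big(\E_{\xi,x}P_\star(X_r,z)+O\Big(\frac L{N^2}\Big)\Big).
\end{equation}
Moreover, for $r\ge t-K$ we need only keep the terms with $z\in\bigcup_{j\in J}\cH_j$, since $z$ is a neighbor of $X_{r+1}$.

Now run a walk backwards from $y$: pick a uniform neighbor of the current half-edge, stop if it is outside $\dom\xi$, and otherwise move to its partner in $\xi$ and repeat. Then $\beta_r(z)$ is exactly the probability of stopping at $z$ at the $(t-r)$-th pick. Consequently,
\[
\sum_{r<t}\ \sum_{z\notin\dom\xi}\beta_r(z)\le1,\qquad\sum_{r<t-K}\ \sum_{z\notin\dom\xi}\beta_r(z)=o(1).
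\]
The second bound follows from \eqref{eq:escape}: if the backward walk survives $K$ picks, it traces a path of $\xi$ of length $K$ from $\dom\xi$ to $y$.

Since $P_\star=O(1/N)$, the terms of \eqref{eq:last} with $r<t-K$ add up to $o(1/N)$. For $t-K\le r<t$ and $z\in\cH_j$, Lemma~\ref{lem:coupling} gives
\[
N_j\,\E_{\xi,x}P_\star(X_r,z)=\E_{\xi,x}P_\star(X_r,\cH_j)=\P_{\xi,x}(X_{r+1}\in\cH_j)+o(1).
\]
The coefficients $\beta_r(z)$ add up to at most $1$, so the proposition follows.
\end{proof}

Return to $t=t_\star+(\lambda+o(1))\omega$, and set $Q(x,y)=\bP_x(X\in\Gamma,\ X_t=y)\le P^t(x,y)$. Since $(1-\alpha)^{t-2K}\to0$, equation \eqref{eq:community} shows that $\P_{\xi,x}(X_r\in\cH_j)=N_j/N+o(1)$ for $t-K<r\le t$. Hence, by Proposition~\ref{prop:key}, and by Lemma~\ref{lem:coupling} together with \eqref{eq:weight},
\[
N\,\P_{\xi,x}(X\in\Gamma,\ X_t=y)\le1+o(1),\qquad\P_{\xi,x}(X\notin\Gamma)\le\overline\Phi(\lambda)+o(1).
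\]
Apply Lemma~\ref{lem:moment} to the functions $N\ind_{\{X\in\Gamma,\,X_t=y\}}$ and to $\ind_{\{X\notin\Gamma\}}$. We obtain
\[
\max_{x,y}Q(x,y)\le\frac{1+o_\P(1)}N,\qquad\min_x\sum_yQ(x,y)\ge1-\overline\Phi(\lambda)-o_\P(1).
\]
It follows that, uniformly in $x$,
\[
\cD_x(t)\le1-\sum_y\min\Big\{Q(x,y),\frac1N\Big\}\le1-\sum_yQ(x,y)+o_\P(1)\le\overline\Phi(\lambda)+o_\P(1).
\]
This proves Theorem~\ref{thm:cutoff}.\qed

\section{Proof of Theorem~\ref{thm:nocutoff}}

Now $\alpha=O(1/\log N)$, so that $\alpha K\to0$. Set $s=\lceil2\log N\rceil$. Two lemmas are needed. The first says that after $s$ steps the walk is nearly uniform inside each community, and the second tracks the mass of each community.

\begin{lemma}\label{lem:local}
We have
\[
\delta:=\max_{x\in\cH}\Big\|P^s(x,\cdot)-\sum_{j=0,1}P^s(x,\cH_j)\,\pi_j\Big\|_\tv\overset{\P}{\longrightarrow}0 .
\]
\end{lemma}

By convexity, the bound $\delta$ remains valid for any initial law, and hence at any time $t\ge s$.

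\begin{proof}
Take $t=s$ in the definition of $\Gamma_J$, and let $\Gamma'=\Gamma_{\{0\}}\cup\Gamma_{\{1\}}$. The weight condition is automatic, because $2^{-s}\le\Delta^{-2K}/N$. By Lemma~\ref{lem:coupling}, the walk changes community in its last $K$ steps with probability $O(\alpha K)+o(1)=o(1)$. So $\P_{\xi,x}(X\notin\Gamma')=o(1)$, and for $y\in\cH_j$ Proposition~\ref{prop:key} with $J=\{j\}$ gives
\[
\E_{\xi,x}\big[N_j\ind_{\{X\in\Gamma',\,X_s=y\}}+\ind_{\{X_s\notin\cH_j\}}\big]\le1+o(1).
\]
Let $Q'(x,y)=\bP_x(X\in\Gamma',\ X_s=y)$. By Lemma~\ref{lem:moment}, uniformly in $x$, $j$ and $y\in\cH_j$,
\[
Q'(x,y)\le\frac{P^s(x,\cH_j)+o_\P(1)}{N_j},\qquad\bP_x(X\notin\Gamma')=o_\P(1).
\]
Since $P^s(x,\cdot)-Q'(x,\cdot)$ is non-negative with total mass $\bP_x(X\notin\Gamma')$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:mass}
For any $t\ge K$,
\begin{equation}\label{eq:mass}
\max_{x\in\cH}\big|P^th(x)-e^{-\alpha t}P^Kh(x)\big|\overset{\P}{\longrightarrow}0 .
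\end{equation}
\end{lemma}

\begin{proof}
Note that $(1-\alpha)^t=e^{-\alpha t}+o(1)$ uniformly in $t$. Passing to subsequences, we may assume that one of the following three cases holds.

\smallskip
\emph{Case 1: $t=O(\log N)$.} The functions $f_\pm=1\pm\big(h(X_t)-e^{-\alpha t}h(X_K)\big)$ are non-negative. By \eqref{eq:community} at times $t$ and $K$, and since $\alpha K\to0$, we have $\E_{\xi,x}f_\pm=1+o(1)$. Lemma~\ref{lem:moment} gives \eqref{eq:mass}.

\smallskip
\emph{Case 2: $t\gg\log N$ and $\alpha\asymp1/\log N$.} Here $e^{-\alpha t}\to0$. As $\|P^th\|_\infty$ is non-increasing in $t$, Case 1 at time $\lceil C/\alpha\rceil$ bounds it by $e^{-C}+o_\P(1)$, for every constant $C>0$.

\smallskip
\emph{Case 3: $t\gg\log N$ and $\alpha\ll1/\log N$.} Let $\cO_i$ be the set of outgoing half-edges in $\cH_i$. Let $\rho_i$ be the law, given $\eta$, of $X_s$ when $X_0$ is uniform on $\cO_{1-i}$. By symmetry, $\E\rho_i(\cH_{1-i})$ is an average of probabilities $\P_{\xi,x}(X_s\in\cH_{1-i})$, where $\xi$ consists of a single edge from $x\in\cH_{1-i}$ to $\cH_i$. For such $\xi$ we have $\tau=1$ and $X_1\in\cH_i$, so these probabilities are $O(\alpha s)+o(1)=o(1)$ by Lemma~\ref{lem:coupling}. With Lemma~\ref{lem:local}, this shows that $\|\rho_i-\pi_i\|_\tv=o_\P(1)$.

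Put $q_k=\pi_0P^k$ and $u_k=q_k(h)=q_k(\cH_0)-N_0/N$. As $P$ is doubly stochastic, $q_k\le1/N_0$ pointwise. Therefore
\[
u_{k+1}-u_k=q_k(\cO_1)-q_k(\cO_0),\qquad|u_{k+1}-u_k|\le\alpha .
\]
By \eqref{eq:sym} and $\eta(\cO_i)=\cO_{1-i}$, we have $P^s(\eta(z),\cO_i)=p\,\rho_i(z)$. Hence, uniformly in $k\ge s$,
\begin{align*}
q_k(\cO_i)=p\sum_zq_{k-s}(\eta(z))\,\rho_i(z)&=p\sum_zq_{k-s}(\eta(z))\,\pi_i(z)+o_\P(\alpha)\\
&=\alpha_i\,q_{k-s+1}(\cH_i)+o_\P(\alpha)=\alpha_i\,q_k(\cH_i)+o_\P(\alpha),
\end{align*}
where the last step uses $\alpha s\to0$. Since $\alpha_1q_k(\cH_1)-\alpha_0q_k(\cH_0)=-\alpha u_k$, we get $u_{k+1}=(1-\alpha)u_k+o_\P(\alpha)$. Iterating, and using $u_s=u_0+o(1)$, we find that, uniformly in $k\ge s$,
\[
\pi_jP^kh=e^{-\alpha k}\pi_j(h)+o_\P(1)
\]
for $j=0$. The case $j=1$ follows from $N_0\pi_0P^kh+N_1\pi_1P^kh=N\pi(h)=0$. Finally, by Lemma~\ref{lem:local}, uniformly in $x$,
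\[
P^th(x)=\sum_{j=0,1}P^s(x,\cH_j)\,\pi_jP^{t-s}h+O(\delta)=e^{-\alpha(t-s)}P^sh(x)+o_\P(1).
\]
Case 1 at time $s$ now gives \eqref{eq:mass}.
\end{proof}

Let $x\in\cH_i$ be deterministic, so that $|h(x)|=\kappa$. By Lemma~\ref{lem:coupling} with $\xi=\emptyset$, the walk from $x$ changes community in its first $K$ steps with annealed probability $o(1)$. Thus $P^Kh(x)=h(x)+o_\P(1)$, and Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:fixed}
|P^th(x)|=\kappa e^{-\alpha t}+o_\P(1)\qquad(t\ge K).
\end{equation}
Since $|P^Kh|\le\|h\|_\infty=\max\{N_0,N_1\}/N$, and $|h|$ takes this value on the smaller community, \eqref{eq:fixed} also holds for $\max_x|P^th(x)|$ with $\kappa=\max\{N_0,N_1\}/N$. The arguments below therefore apply equally to $\cD(t)$ and $\tmix(\varepsilon)$.

\subsection{Lower bound.}

Testing on the set $\cH_0$ gives $\cD_x(t)\ge|P^th(x)|$. By \eqref{eq:fixed}, and by monotonicity when $t<K$,
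\[
\cD_x(t)\ge\kappa e^{-\alpha t}-o_\P(1)\qquad(t\ge0).
\]
Fix $\theta>0$. If $a>\theta$, then at time $\lfloor(a-\theta)/\alpha\rfloor$ the right-hand side is at least $\varepsilon e^\theta-o_\P(1)$. So with probability $1-o(1)$ we have $\tmix^{(x)}(\varepsilon)\ge(a-\theta)/\alpha$, an inequality that is trivial if $a\le\theta$. This is the lower bound in \eqref{eq:tmix}.

\subsection{Upper bound.}

The distance between $\sum_jP^t(x,\cH_j)\pi_j$ and $\pi$ equals $|P^th(x)|$. So for $t\ge s$, Lemma~\ref{lem:local} and \eqref{eq:fixed} give
\[
\cD_x(t)\le|P^th(x)|+\delta=\kappa e^{-\alpha t}+o_\P(1),
\]
which completes the proof of \eqref{eq:profile}. At time $\max\{s,\lceil(a+\theta)/\alpha\rceil\}$, the right-hand side is at most $\varepsilon e^{-\theta}+o_\P(1)$. This yields the upper bound in \eqref{eq:tmix}.

It remains to rule out cutoff. Choose a constant $0<\varepsilon_0<\min\{1/2,\liminf\kappa\}$. By \eqref{eq:tmix}, there is a constant $B$ such that $\tmix^{(x)}(\varepsilon_0)\le B/\alpha$ with probability $1-o(1)$. For any fixed $\varepsilon<\varepsilon_0e^{-2B}$, the lower bound in \eqref{eq:tmix} then shows that, with probability $1-o(1)$,
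\[
\tmix^{(x)}(\varepsilon)\ge2B/\alpha\ge2\,\tmix^{(x)}(\varepsilon_0)\ge2\,\tmix^{(x)}(1-\varepsilon).
\]
This proves Theorem~\ref{thm:nocutoff}.\qed

\end{document}
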